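\documentclass[10pt,onecolumn,journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mathtools,enumitem}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\jj}{\mathrm j}
\newcommand{\rot}{\mathrm e^{\mathrm j\kappa}}
\newcommand{\her}{^{\mathsf H}}
\newcommand{\tra}{^{\mathsf T}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\allowdisplaybreaks

\begin{document}

\title{\LARGE\bf Almost global stability of dispatchable virtual oscillator control\\ in heterogeneous networks with line dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
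Gro\ss{}, Colombino, Brouillon, and D\"orfler proved that dispatchable virtual oscillator control (dVOC) with a small gain is almost globally stable in the presence of line dynamics. They assume that all lines have the same inductance-resistance ratio, that all inverters have the same gains, and that the set-points solve the power-flow equations exactly. We replace these three assumptions by one quantitative condition, which applies to any stable linear network and contains their theorem. The resulting gain bound is close to optimal. On an unloaded uniform network it exceeds the earlier bound by a factor of more than $1+5\lambda_N/\lambda_2$, where $\lambda_2$ and $\lambda_N$ are the extreme nonzero Laplacian eigenvalues. If the reactance-resistance ratio is $10$, a further increase of $5.3\%$ causes instability on every graph.
\end{abstract}

\section{Introduction}
As synchronous machines are retired, the task of establishing the voltage and frequency of a power grid passes to inverters. Their controllers see only local measurements, yet they must synchronize the grid after black starts and faults, far from any operating point. Guarantees for such controllers should therefore be global, and they should tolerate the variety of lines, loads, and ratings found in a real grid.

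Droop control \cite{CDA93} is the established grid-forming method, and virtual oscillator control \cite{JDHK14} is a time-domain alternative. Dispatchable virtual oscillator control (dVOC) equips the oscillator with power set-points. Colombino et al.\ \cite{CGBD19} showed that it reaches a prescribed power flow from almost every initial condition if the network is algebraic. He et al.\ \cite{HHSD23} extended this to algebraic networks with nonuniform $\ell/r$ ratios and to certain steady states away from the set-points. They require the voltage set-points to be proportional to the moduli of an eigenvector that depends on the power set-points. They remark that network dynamics could be added by singular perturbations, and they leave general steady states open. For heterogeneous oscillators under sufficiently strong static coupling, see also \cite{MPL24}.

Electromagnetic transients in the lines limit the gain of an inverter. Small-signal conditions that account for them are given in \cite{V18,H25,SG26}, and \cite{Hu26} surveys decentralized certificates. The closest work to ours is the global theorem of Gro\ss{} et al.\ \cite[Thm.~2]{GCBD19}. It requires a uniform $\ell/r$ ratio, uniform gains, and set-points that solve the power-flow equations. Its authors find their gain bound to be about ten times too small in a test case, and they ask about heterogeneous ratios, transformers, and other network dynamics. Suboti\'c et al.\ \cite{SGCD21} added filters and inner control loops, keeping the uniform ratio and the consistent set-points. A single inverter on a stiff grid is treated in \cite{HHSHD24}.

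This paper proves almost global stability, with exponential convergence, under a condition that allows heterogeneous lines, heterogeneous gains, inconsistent set-points, and general linear network dynamics (Theorem~\ref{thm.main}). The result contains both \cite[Thm.~2]{GCBD19} and \cite[Thm.~2]{HHSD23}. For a network of lines it gives a gain bound for each inverter in terms of its weighted degree, and it can be checked without knowing the steady state. We also prove instability results which show that the leading term of the condition cannot be improved for inductive lines.

The proof does not separate time scales. It treats the voltage regulator as a gradient nonlinearity and applies Popov's multiplier method \cite{P61}, which has been used for systems with many equilibria in \cite{LPS96} and for swing-type power networks in \cite{ML19}. The amplitude potential and the idea of a projected sector inequality come from \cite{CGBD19,GCBD19}. We combine them with a weighted projection that is valid at every synchronous steady state. In the resulting inequality the Hermitian part of the network coupling, which is responsible for the small gain in \cite{GCBD19}, produces no cross term.

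Section~\ref{sec.model} describes the model, and Section~\ref{sec.crit} proves a frequency-domain criterion. Section~\ref{sec.main} contains the main result, Section~\ref{sec.ex} examines its sharpness and a test case, and Section~\ref{sec.concl} concludes.

\subsection*{Notation}
We identify $\alpha\beta$ coordinates with $\C$ and write $\jj$ for the imaginary unit. The transpose and conjugate transpose of $X$ are $X\tra$ and $X\her$, the Euclidean and spectral norms are $\norm{\cdot}$, and $\one$ is the vector of ones. If a Hermitian matrix $X$ is positive semidefinite on a subspace containing $x$, then $\norm{x}_X^2\coloneqq x\her Xx$. The angle in $[0,\pi/2]$ between nonzero vectors $x$ and $x'$ has cosine $|x\her x'|/(\norm{x}\norm{x'})$, and the $X$-angle is defined in the same way from the inner product $x\her Xx'$.

\section{Modeling and control of a heterogeneous power network}\label{sec.model}

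\subsection{Network model}
We consider $N\ge2$ balanced three-phase inverters, modeled as controlled voltage sources with voltages $\underline v\in\C^N$ and output currents $\underline i_o\in\C^N$. The network has state $\underline i\in\C^M$ and dynamics
\begin{equation}\label{eq.net}
\dot{\underline i}=F\underline i+E\underline v,\qquad \underline i_o=B\underline i+Y_\infty\underline v,
\end{equation}
where $F$ is Hurwitz. Its admittance is $Y(s)\coloneqq B(sI-F)^{-1}E+Y_\infty$. The network may contain transformers, impedance loads, and interior buses with shunt capacitors. The case $M=0$ is an algebraic network.

By a \emph{line network} we mean the special case
\begin{equation}\label{eq.lines}
\ell_l\dot{\underline i}_l=-r_l\underline i_l+b_l\tra\underline v,\qquad \underline i_o=B\underline i,
\end{equation}
where $r_l,\ell_l>0$ and $b_1,\dots,b_M$ are the columns of the incidence matrix $B$ of a connected graph. We write $\rho_l\coloneqq\ell_l/r_l$. The model of \cite{GCBD19} is a line network with all $\rho_l$ equal.

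\subsection{Dispatchable virtual oscillator control}
Inverter $k$ has set-points $p_k^\star,q_k^\star\in\R$ and $v_k^\star>0$, and gains $\eta_k,\alpha_k>0$. Given the nominal frequency $\omega_0$ and an angle $\kappa$, it implements
\begin{equation}\label{eq.dvoc}
\dot{\underline v}_k=\jj\omega_0\underline v_k+\eta_k\Big[K_k\underline v_k-\rot\underline i_{o,k}+\alpha_k\Big(1-\frac{|\underline v_k|^2}{v_k^{\star2}}\Big)\underline v_k\Big],\qquad K_k\coloneqq\rot\,\frac{p_k^\star-\jj q_k^\star}{v_k^{\star2}}.
\end{equation}
We let $K\coloneqq\diag(K_k)$ and $D\coloneqq\diag(1/\eta_k)$.

\subsection{Synchronous steady states}
For $\hat v\in\C^N\setminus\{0\}$ and $\hat\omega\in\R$, define
\[
\hat\alpha_k\coloneqq\alpha_k\frac{|\hat v_k|^2}{v_k^{\star2}},\qquad
\hat K_k\coloneqq K_k+\alpha_k-\hat\alpha_k-\jj\frac{\hat\omega-\omega_0}{\eta_k},\qquad
A\coloneqq\rot Y(\jj\hat\omega)-\diag(\hat K_k),
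\]
and $\Lambda\coloneqq\diag(\hat\alpha_k)$.

\begin{definition}{\bf(Synchronous steady state)}
The pair $(\hat v,\hat\omega)$ is a synchronous steady state if $A\hat v=0$. The set-points are \emph{consistent} if there is such a pair with $\hat\omega=\omega_0$ and $|\hat v_k|=v_k^\star$ for all $k$.
\end{definition}

The equation $A\hat v=0$ says that $\mathrm e^{\jj\hat\omega t}\hat v$ is the voltage of a sinusoidal solution of \eqref{eq.net}, \eqref{eq.dvoc}. Consistency says that the set-points solve the power-flow equations. In that case we always use the corresponding pair, for which $\hat\alpha_k=\alpha_k$ and $\hat K_k=K_k$.

Fix a synchronous steady state. Put $(v,i)\coloneqq\mathrm e^{-\jj\hat\omega t}(\underline v,\underline i)$, $\hat F\coloneqq F-\jj\hat\omega I$, and $y\coloneqq i+\hat F^{-1}Ev$. The output current in this frame is $Y(\jj\hat\omega)v+By$, so the closed loop is exactly
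\begin{subequations}\label{eq.cl}
\begin{align}
D\dot v&=-Av-\rot By+f(v), & f_k(v)&\coloneqq\frac{\alpha_k}{v_k^{\star2}}\big(|\hat v_k|^2-|v_k|^2\big)v_k,\label{eq.cl.v}\\
\dot y&=\hat Fy+\hat F^{-1}E\dot v.\label{eq.cl.y}
\end{align}
\end{subequations}
The target set is the circle of equilibria $\mc T\coloneqq\{(\zeta\hat v,0):|\zeta|=1\}$. For consistent set-points it is the target set of \cite{GCBD19}. The frequency response from $\dot v$ to $\rot By$ is
\begin{equation}\label{eq.G}
G(\omega)\coloneqq\rot B(\jj\omega I-\hat F)^{-1}\hat F^{-1}E=\rot\,\frac{Y(\jj\hat\omega+\jj\omega)-Y(\jj\hat\omega)}{\jj\omega},
\end{equation}
where the second expression, valid for $\omega\neq0$, follows from the resolvent identity.

\section{A frequency-domain criterion for almost global stability}\label{sec.crit}
We will establish the following property.

\begin{definition}{\bf(Almost global synchronization)}\label{def.ags}
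The system \eqref{eq.cl} synchronizes almost globally if
\begin{enumerate}[label=(\roman*)]
\item every solution exists for all $t\ge0$ and converges either to the origin or, exponentially, to a point of $\mc T$;
\item the set $\mc T$ is Lyapunov stable;
\item the origin is hyperbolic, its unstable subspace has real dimension two, and its region of attraction has Lebesgue measure zero.
\end{enumerate}
\end{definition}

This implies the conclusion of \cite[Thm.~2]{GCBD19}, namely almost global asymptotic stability of $\mc T$ and exponential instability of the origin. It also implies that the synchronous steady state is unique up to a common phase.

Since $\hat v\her\Lambda\hat v>0$, each $v\in\C^N$ decomposes uniquely as
\begin{equation}\label{eq.dec}
v=\zeta\hat v+e,\qquad \zeta\in\C,\qquad e\in\mc H\coloneqq\{e\in\C^N:\hat v\her\Lambda e=0\}.
\end{equation}
We write $e=Pv$, and we use $\zeta$ and $e$ in this sense throughout. Note that $Av=Ae$. The next lemma is \cite[Lemma~1]{GCBD19} when $\Lambda$ is a multiple of the identity. The weight $\Lambda$ in \eqref{eq.dec} makes it true in general.

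\begin{lemma}{\bf(Projected sector bound)}\label{lem.sector}
For all $v\in\C^N$, it holds that $\re e\her f(v)\le\norm{e}_\Lambda^2$.
\end{lemma}
\begin{IEEEproof}
Write $f(v)=\Lambda v-n(v)$, where $n_k(v)=\alpha_k|v_k|^2v_k/v_k^{\star2}$. The map $n$ is the gradient of a convex function, so $\re e\her(n(\zeta\hat v+e)-n(\zeta\hat v))\ge0$. The vector $n(\zeta\hat v)=|\zeta|^2\zeta\Lambda\hat v$ is orthogonal to $e$. Hence $\re e\her n(v)\ge0$. Finally, $e\her\Lambda v=\norm{e}^2_\Lambda$.
\end{IEEEproof}

We also use the strict Kalman--Yakubovich--Popov lemma, which needs no controllability assumption \cite{Y73,R96}.

\begin{lemma}{\bf(Frequency theorem)}\label{lem.kyp}
Let $\mathsf A,\mathsf B$ be complex matrices with $\mathsf A$ Hurwitz, and let $s(\xi,w)$ be a Hermitian form. Suppose that there is $\varepsilon>0$ with $s((\jj\omega I-\mathsf A)^{-1}\mathsf Bw,w)\ge\varepsilon\norm{w}^2$ for all $w$ and all $\omega\in\R$. Then there is a Hermitian matrix $X$ such that the form $s(\xi,w)-2\re\xi\her X(\mathsf A\xi+\mathsf Bw)$ is positive definite.
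\end{lemma}

\begin{theorem}{\bf(Frequency-domain criterion)}\label{thm.freq}
Suppose that there are $\mu,\varepsilon>0$ such that, for all $\omega\in\R$ and $v\in\C^N$,
\begin{equation}\label{eq.fdi}
\re\big[(\jj\omega v+\mu e)\her\big(\jj\omega D+A+\jj\omega G(\omega)\big)v\big]-\mu\norm{e}_\Lambda^2\ \ge\ \varepsilon\big(\omega^2\norm{v}^2+\norm{e}^2\big).
\end{equation}
Then \eqref{eq.cl} synchronizes almost globally.
\end{theorem}

\begin{IEEEproof}
\emph{Step 1: a storage function.}
Consider the linear system with state $\xi=(e,y)\in\mc H\times\C^M$ and input $u\in\C^N$ given by
\begin{equation}\label{eq.aux}
\dot e=Pu,\qquad\dot y=\hat Fy+\hat F^{-1}Eu,
\end{equation}
together with the Hermitian form
\[
s\coloneqq\re\big[(u+\mu e)\her(Du+Ae+\rot By)\big]-\mu\norm{e}_\Lambda^2 .
\]
In terms of the new input $w=u+\mu e$, the system reads $\dot\xi=\mathsf A\xi+\mathsf Bw$. The matrix $\mathsf A$ is block triangular with diagonal blocks $-\mu I$ and $\hat F$, so it is Hurwitz.

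Given $w$ and $\omega\ne0$, let $(e,y)=(\jj\omega I-\mathsf A)^{-1}\mathsf Bw$, $u=w-\mu e$, and $v=u/(\jj\omega)$. Then \eqref{eq.aux} gives $e=Pv$ and $\rot By=G(\omega)u$. Thus $s$ is the left-hand side of \eqref{eq.fdi}, and
\[
s\ge\varepsilon(\norm{u}^2+\norm{e}^2)\ge\varepsilon\norm{w}^2/(1+\mu^2).
\]
This bound extends to $\omega=0$ by continuity. Lemma~\ref{lem.kyp} yields $W(\xi)=\xi\her X\xi$ and $\varepsilon_1>0$ such that, along \eqref{eq.aux} and for every input,
\begin{equation}\label{eq.diss}
\dot W\le s-\varepsilon_1(\norm{\xi}^2+\norm{u}^2).
\end{equation}
For $w=0$, both $s$ and the derivative of $\frac12\norm{e}_\Lambda^2$ equal $-\mu\norm{e}_\Lambda^2$. Hence $W_0(\xi)\coloneqq W(\xi)-\frac12\norm{e}_\Lambda^2$ has a negative definite derivative along $\dot\xi=\mathsf A\xi$. Since $\mathsf A$ is Hurwitz, $W_0$ is positive definite, and so is $W$.

\emph{Step 2: a Lyapunov function.}
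Define
\[
U(v)\coloneqq\sum_{k=1}^N\frac{\alpha_k}{4v_k^{\star2}}\big(|\hat v_k|^2-|v_k|^2\big)^2,\qquad V(v,y)\coloneqq W(Pv,y)+U(v).
\]
A solution of \eqref{eq.cl} solves \eqref{eq.aux} with $u=\dot v$. Moreover, $Du+Ae+\rot By=f(v)$ and $\dot U=-\re u\her f(v)$. Lemma~\ref{lem.sector} therefore gives $s\le-\dot U$. Since $f(v)$ equals a fixed linear function of $(\xi,u)$, \eqref{eq.diss} implies that, for some $\varepsilon_2>0$,
\begin{equation}\label{eq.Vdot}
\dot V\le-\varepsilon_2\big(\norm{e}^2+\norm{y}^2+\norm{f(v)}^2\big).
\end{equation}

\emph{Step 3: convergence.}
We have
\begin{equation}\label{eq.ray}
f(\zeta\hat v)=(1-|\zeta|^2)\zeta\Lambda\hat v,\qquad \sqrt{U(\zeta\hat v)}=\tfrac12\big|1-|\zeta|^2\big|\,\norm{\hat v}_\Lambda .
\end{equation}
The function $V$ is nonnegative and radially unbounded, and it vanishes exactly on $\mc T$. Hence solutions are bounded and $\mc T$ is Lyapunov stable. The right-hand side of \eqref{eq.Vdot} vanishes exactly on $\mc T\cup\{0\}$. By LaSalle's principle and the connectedness of limit sets, each solution tends to the origin or to $\mc T$.

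Since $(\zeta,e,y)$ are linear coordinates, $d\coloneqq\norm{e}+\norm{y}+|1-|\zeta||$ is comparable to the distance from $\mc T$. The maps $f$ and $\sqrt U$ are locally Lipschitz. By \eqref{eq.ray}, both $V$ and $\norm{e}^2+\norm{y}^2+\norm{f(v)}^2$ therefore lie between positive multiples of $d^2$ near $\mc T$. So $V$ and $d$ decay exponentially there. The vector field is $O(d)$, and hence the solution converges exponentially to a single point. This proves (i) and (ii).

\emph{Step 4: the origin.}
The linearization of \eqref{eq.cl} at the origin replaces $f(v)$ by $\Lambda v$ and is complex linear. The quadratic part of $V$ at the origin is
\[
V_0=W(\xi)-\tfrac12\norm{v}_\Lambda^2=W_0(\xi)-\tfrac12|\zeta|^2\norm{\hat v}_\Lambda^2,
\]
a nondegenerate Hermitian form with exactly one negative eigenvalue. Taking second-order terms in \eqref{eq.Vdot} shows that its derivative along the linearization is at most $-\varepsilon_2(\norm{e}^2+\norm{y}^2+\norm{\Lambda v}^2)$. This is negative definite because $\Lambda\hat v\neq0$. By the inertia theorem \cite{OS62}, the linearization has no eigenvalue on the imaginary axis, and it has as many in the right half-plane as $V_0$ has negative eigenvalues, namely one. The local stable manifold thus has real codimension two. The region of attraction of the origin is the union of its preimages under the flow at integer times, so it has measure zero.
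\end{IEEEproof}

\section{Stability analysis of the heterogeneous power system}\label{sec.main}
We now remove the frequency variable from Theorem~\ref{thm.freq} and express the result in terms of network data.

\subsection{Main result}
Let $\Gamma$ be a positive semidefinite matrix such that
\begin{equation}\label{eq.Gamma}
|x\her G(\omega)x'|\le\norm{x}_\Gamma\norm{x'}_\Gamma\qquad\text{for all }\omega\in\R,\ x,x'\in\C^N .
\end{equation}
One can always take $\Gamma=\sup_\omega\norm{G(\omega)}\,I$. For a line network, let $z_l\coloneqq r_l+\jj\hat\omega\ell_l$. Then
\begin{equation}\label{eq.Gamma.lines}
G(\omega)=-\rot\sum_l\frac{\ell_l\,b_lb_l\tra}{z_l(z_l+\jj\omega\ell_l)},\qquad\text{and we take}\qquad\Gamma=\sum_l\frac{\rho_l}{|z_l|}\,b_lb_l\tra .
\end{equation}
This choice satisfies \eqref{eq.Gamma} by $|z_l+\jj\omega\ell_l|\ge r_l$ and the Cauchy--Schwarz inequality. Finally, let $Q\coloneqq\frac12(A+A\her)-\Lambda$.

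\begin{condition}{\bf(Stability condition)}\label{cond}
The matrix $Q$ is positive definite on $\mc H$. There are constants $g,\tau,\sigma,h\ge0$ such that, for all $v\in\C^N$ and $e=Pv$,
\begin{equation}\label{eq.const}
\begin{aligned}
\norm{v}_\Gamma^2&\le g\norm{v}_D^2, &\qquad |\im v\her Av|&\le\sigma\norm{v}_D\norm{e}_Q,\\
\norm{e}_\Gamma^2&\le\tau\norm{e}_Q^2, & |\im e\her Dv|&\le h\norm{v}_D\norm{e}_Q,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq.cond}
g+\sigma\big(\sqrt{g\tau}+h\big)<1 .
\end{equation}
\end{condition}

\begin{theorem}{\bf(Almost global stability of $\boldsymbol{\mc T}$)}\label{thm.main}
Consider any network \eqref{eq.net}, any gains $\eta_k,\alpha_k>0$, and any set-points. If a synchronous steady state satisfies Condition~\ref{cond}, then \eqref{eq.cl} synchronizes almost globally. In particular, $\mc T$ is almost globally asymptotically stable and the origin is exponentially unstable.
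\end{theorem}

Constants as in \eqref{eq.const} exist whenever $Q$ is positive definite on $\mc H$. The number $g$ is the gain of the loop formed by the inverters and the network transients, and $\tau$ is a network time constant. The number $\sigma$ measures the non-Hermitian part of $A$, which is caused by power transfer and by differences between $\kappa$ and the line angles. The number $h$ measures the spread of the products $\eta_k\hat\alpha_k$.

\subsection{Explicit gain bounds}
We first compare Theorem~\ref{thm.main} with \cite{GCBD19}. By the \emph{uniform setting} we mean a line network with $\rho_l=\rho$, $\kappa=\arctan(\omega_0\rho)$, $\eta_k=\eta$, $\alpha_k=\alpha$, and consistent set-points. Then $L=\rot Y(\jj\omega_0)$ is the Laplacian whose edge weights $w_{jk}$ are the numbers $1/|z_l|$. Its eigenvalues are $0<\lambda_2\le\dots\le\lambda_N$. Condition~2 of \cite{GCBD19} asks that all steady-state angle differences satisfy $|\theta_{jk}^\star|\le\bar\theta\le\pi/2$ and that, for some $c>0$,
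\begin{gather}
\sum_{j}w_{jk}\Big|1-\frac{v_j^\star}{v_k^\star}\cos\theta_{jk}^\star\Big|+\alpha<\frac{1+\cos\bar\theta}{2}\,\frac{v_{\min}^{\star2}}{v_{\max}^{\star2}}\,\lambda_2-c\quad\text{for all }k,\label{eq.old1}\\
\eta\rho\lambda_N<\frac{c}{c+5\norm{K-L}}.\label{eq.old2}
\end{gather}

\begin{proposition}{\bf(Uniform gains)}\label{prop.unif}
Suppose that $\eta_k=\eta$ and $\hat\alpha_k$ do not depend on $k$, and that $e\her Qe\ge c\norm{e}^2$ on $\mc H$ with $c>0$. Then Condition~\ref{cond} holds if
\begin{equation}\label{eq.gen}
\eta\norm{\Gamma}<\frac{c}{c+\min\{\norm{A},\norm{A-A\her}\}} .
\end{equation}
In particular, in the uniform setting it holds under \eqref{eq.old1} and
\begin{equation}\label{eq.new}
\eta\rho\lambda_N<\frac{c}{c+\min\{\norm{K-L},\,2\max_k|K_k|\}} .
\end{equation}
\end{proposition}

All propositions are proved in the Appendix. Inequality \eqref{eq.new} is always weaker than \eqref{eq.old2}, so Theorem~\ref{thm.main} contains \cite[Thm.~2]{GCBD19}. The main difference is that $\norm{K-L}$, which is close to $\lambda_N$, can be replaced by twice the largest normalized apparent power $|K_k|$. Proposition~\ref{prop.unif} also contains \cite[Thm.~2]{HHSD23}. There $\Gamma=0$, the restriction on the voltage set-points makes $\hat\alpha_k$ independent of $k$, and the connectivity hypothesis gives $c>0$ in the same way as \eqref{eq.old1}.

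Next, consider a general line network. Let $\delta_l\coloneqq\kappa-\arg z_l$ and suppose that $\bar\delta\coloneqq\max_l|\delta_l|<\pi/2$. Then $\rot Y(\jj\hat\omega)=L+\jj S$, where
\[
L\coloneqq\sum_l\frac{\cos\delta_l}{|z_l|}b_lb_l\tra,\qquad S\coloneqq\sum_l\frac{\sin\delta_l}{|z_l|}b_lb_l\tra .
\]
Let $\phi$ be the angle between $\one$ and $\Lambda\hat v$, and let $\psi<\pi/2$ be the $D$-angle between $\hat v$ and $D^{-1}\Lambda\hat v$. Define
\[
\bar\rho\coloneqq\max_l\frac{\rho_l}{\cos\delta_l},\qquad \bar a\coloneqq\max_k(\re K_k+\alpha_k),\qquad\lambda\coloneqq\lambda_2(L)\cos^2\phi,\qquad\Omega\coloneqq\lambda_{\max}(D^{-1}L).
\]

\begin{proposition}{\bf(Heterogeneous lines and gains)}\label{prop.het}
Consider a line network with $\bar\delta<\pi/2$ and a synchronous steady state with $\bar a<\lambda$. Let
\[
\vartheta\coloneqq1-\frac{\bar a}{\lambda},\qquad\chi\coloneqq\tan\bar\delta+\max_k\frac{|\im\hat K_k|}{\sqrt{\lambda L_{kk}}}.
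\]
Then Condition~\ref{cond} holds if
\begin{equation}\label{eq.het}
\bar\rho\,\Omega+\frac{(1+\sec\psi)\chi}{\vartheta}\bigg(\bar\rho\,\Omega+\tan\psi\sqrt{\frac{\Omega}{\lambda\min_k\eta_k}}\bigg)<1 .
\end{equation}
If $\eta_k\hat\alpha_k$ does not depend on $k$, then $\psi=0$, and it suffices that
\begin{equation}\label{eq.local}
\eta_k<\frac{1}{2\bar\rho L_{kk}}\cdot\frac{\vartheta}{\vartheta+2\chi}\qquad\text{for all }k .
\end{equation}
\end{proposition}

The bound \eqref{eq.local} depends on the weighted degree of inverter $k$ and on three network-wide numbers. The ratio $\lambda_N/\lambda_2$ does not appear. For example, let the ratios $\omega_0\rho_l$ vary arbitrarily in $[3,10]$, and choose $\kappa$ midway between $\arctan3$ and $\arctan10$. Then $\tan\bar\delta<0.112$. With zero power set-points, equal voltage set-points, uniform gains, and $\alpha\le\lambda_2/2$, inequality \eqref{eq.het} holds for $\eta\bar\rho\lambda_N\le0.69$ on every connected graph.

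\subsection{Inconsistent set-points}
If the set-points are inconsistent, the steady state is not known in advance. It enters Proposition~\ref{prop.het} only through $\hat\omega$, $\phi$, and $\psi$. The next result shows that a steady state exists and bounds these three numbers. Let $\bar K\coloneqq\frac1N\sum_kK_k$ and $\Delta\coloneqq(\sum_k|K_k-\bar K|^2)^{1/2}$.

\begin{proposition}{\bf(Existence of a steady state)}\label{prop.exist}
Consider a line network with $\eta_k=\eta$, $\alpha_k=\alpha$, $v_k^\star=v^\star$, and arbitrary power set-points. Let $a_0\coloneqq\alpha+\re\bar K$, let $\epsilon\in(0,1]$ satisfy $\epsilon\Delta<Na_0$, and define
\[
\mc I\coloneqq\Big\{\hat\omega:\ \Big|\frac{\hat\omega-\omega_0}{\eta}-\im\bar K\Big|\le\frac{\epsilon(\Delta+4\epsilon a_0)}{N}\Big\}.
\]
Suppose that $\bar\delta<\pi/2$ and $\lambda_2(L)\ge\bar a+\Delta/\epsilon$ for all $\hat\omega\in\mc I$. Then there is a synchronous steady state with
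\begin{equation}\label{eq.angles}
\hat\omega\in\mc I,\qquad\max\{\sin\phi,\sin\psi\}\le\frac{(1+\epsilon)^3-1}{\sqrt N}.
\end{equation}
\end{proposition}

The hypotheses of Proposition~\ref{prop.het} become stricter as $\phi$ and $\psi$ grow. Checking them on $\mc I$ with the bounds \eqref{eq.angles} therefore proves existence, uniqueness, and almost global stability from the data alone. If $\bar\delta<\pi/2$ and $0<a_0<\lambda_2(L)$ at $\omega_0$, the check succeeds once $\epsilon$, and then $\Delta$ and $\eta$, are small enough. The guarantee thus covers an open set of power set-points at fixed voltage set-points. The hypotheses of \cite{GCBD19,SGCD21,HHSD23} instead impose equations on the set-points.

\subsection{Proof of the main result}
\emph{Proof of Theorem~\ref{thm.main}:}
Since \eqref{eq.cond} is strict, we may increase $\sigma$ and $h$ slightly and assume that they are positive. Put $\varsigma\coloneqq\sqrt{g\tau}+h$ and $\mu\coloneqq\sigma/\varsigma$. Using $Av=Ae$, the left-hand side of \eqref{eq.fdi} expands to
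\[
\omega^2\norm{v}_D^2+\omega^2\re v\her G(\omega)v+\omega\im v\her Av-\mu\omega\im e\her Dv-\mu\omega\im e\her G(\omega)v+\mu\norm{e}_Q^2 .
\]
Let $x_1\coloneqq|\omega|\norm{v}_D$ and $x_2\coloneqq\norm{e}_Q$. By \eqref{eq.Gamma} and \eqref{eq.const}, this expression is at least
\[
(1-g)x_1^2-(\sigma+\mu\varsigma)x_1x_2+\mu x_2^2=(1-g)x_1^2-2\sigma x_1x_2+\frac{\sigma}{\varsigma}x_2^2 .
\]
The last form is positive definite exactly when $1-g>\sigma\varsigma$, which is \eqref{eq.cond}. Hence \eqref{eq.fdi} holds for some $\varepsilon>0$, and Theorem~\ref{thm.freq} applies.\hfill\IEEEQED

\section{Power systems implications and a test case}\label{sec.ex}
We now compare the sufficient conditions with the true stability boundary. We call $\mc T$ \emph{exponentially unstable} if the Jacobian of \eqref{eq.cl} at its points has an eigenvalue with positive real part. The unstable manifold of such a point then contains a nonconstant solution, so $\mc T$ is not Lyapunov stable.

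\subsection{The stability boundary of an unloaded network}
\begin{proposition}{\bf(Sharpness of the gain bound)}\label{prop.sharp}
Consider the uniform setting with $\omega_0>0$, $K=0$, equal voltage set-points, and $\alpha<\lambda_2$. Let $g=\eta\rho\lambda_N$.
\begin{enumerate}[label=(\roman*)]
\item If $g<1$, the system synchronizes almost globally.
\item If $(1-5\cos^2\kappa)\,g\ge1$, then $\mc T$ is exponentially unstable.
\item Fix $\eta$. For all sufficiently small $\alpha$, the system synchronizes almost globally if $g\sin^2\kappa<1$, and $\mc T$ is exponentially unstable if $g\sin^2\kappa>1$.
\end{enumerate}
\end{proposition}

For $\omega_0\rho=10$, the system is almost globally stable for $g<1$ and locally unstable for $g\ge101/96$. This holds for every connected graph and every $\alpha<\lambda_2$. Part (iii) shows that Theorem~\ref{thm.freq} reaches the exact boundary as $\alpha\to0$, for every value of $\omega_0\rho$. In comparison, \eqref{eq.old2} requires $g<1/(1+5\lambda_N/\lambda_2)$. Our bound is therefore more than $6$ times larger on every graph. On a ring of $N$ equal lines with $N$ even, $\lambda_N/\lambda_2=1/\sin^2(\pi/N)$, and it is more than $N^2/2$ times larger.

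\subsection{Loaded networks with inductive lines}
For nearly lossless lines, the leading term $g$ of \eqref{eq.cond} is a true obstruction for any loading and any heterogeneity.

\begin{proposition}{\bf(Necessity of the leading term)}\label{prop.ind}
Consider a family of line networks with consistent set-points, indexed by $\epsilon\downarrow0$. Let the graph, $\ell_l$, $\alpha_k$, $v_k^\star$, and $\omega_0>0$ be fixed, and let $r_l=\epsilon r_l^0$, $\eta_k=\epsilon\eta_k^0$, and $\kappa\to\pi/2$. Then the smallest admissible constant $g=\lambda_{\max}(D^{-1}\Gamma)$ tends to
\[
g_0\coloneqq\omega_0^{-1}\lambda_{\max}\big(\diag(\eta_k^0)\,B\diag(1/r_l^0)B\tra\big).
\]
If $g_0>1$, then $\mc T$ is exponentially unstable for all small $\epsilon$.
\end{proposition}

The mechanism is the resonance at the synchronous frequency known from power-synchronization control \cite{ZHN10}. To a direct current in the stationary frame, inverter $k$ presents approximately the negative resistance $-\eta_k/\omega_0$. The inequality $g_0<1$ says that the line resistances outweigh these negative resistances.

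\subsection{A three-bus transmission system}
The three-bus system of \cite[Sec.~V-A]{GCBD19} has $\omega_0\rho=10$, $\alpha=5$, and $v_k^\star=1$. Its line data give, in per unit, $w_{12}=2.717$ and $w_{13}=w_{23}=13.586$. Hence $\lambda_2=19.02$ and $\lambda_3=40.76$ at the nominal frequency. The published set-points are $p^\star=(-0.52,-0.19,0.71)$ and $q^\star=(0.06,0.021,-0.06)$. Since $c<14.02$ and $\norm{K-L}>40$, inequality \eqref{eq.old2} requires $\eta\rho\lambda_3<0.066$.

These rounded set-points are not exactly consistent, because the $p_k^\star$ sum to zero while the lines have losses. Our results apply to them as printed. We have $\Delta\le0.905$, $5<a_0\le5.007$, $\bar a\le5.011$, and $|\im\bar K|\le0.0007$. Take $\epsilon=0.065$ and suppose that
\begin{equation}\label{eq.three}
\eta\rho\lambda_3\le0.89 .
\end{equation}
On $\mc I$ we then have $|\hat\omega-\omega_0|\le0.049\eta\le1.1\cdot10^{-4}\omega_0$. Thus $L$ differs from its nominal value by a scalar factor within $0.02\%$ of one, and $\tan\bar\delta\le2\cdot10^{-5}$. Since $\bar a+\Delta/\epsilon<18.94$, Proposition~\ref{prop.exist} gives a steady state with $\sin\phi,\sin\psi\le0.121$. It follows that $\lambda\ge18.7$, $\vartheta\ge0.73$, and $\chi\le0.034$. The left-hand side of \eqref{eq.het} is at most $0.891+0.094\,(0.891+0.181)<1$. So the system synchronizes almost globally under \eqref{eq.three}, which allows a gain more than $13$ times larger than \eqref{eq.old2}.

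\section{Conclusion and outlook}\label{sec.concl}
Almost global stability of dVOC with network dynamics does not require a uniform $\ell/r$ ratio, uniform gains, or exactly consistent set-points. Departures from these assumptions use up part of the margin in \eqref{eq.cond}. The resulting gain limit is within a few percent of the true one for unloaded uniform networks with inductive lines, and its leading term is necessary in the lossless limit under any load.

Several restrictions remain. As in earlier work, the voltage gain must be small compared with the algebraic connectivity. We do not claim that the terms of \eqref{eq.cond} involving $\sigma$ are optimal. Proposition~\ref{prop.exist} assumes uniform gains and voltage set-points, so in other inconsistent cases a steady state must be computed before Theorem~\ref{thm.main} is applied. Inner control loops, current limits, and constant-power loads are outside our model.

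\appendix
\begin{lemma}\label{lem.geo}
Let $J\coloneqq(A-A\her)/(2\jj)$. For $v=\zeta\hat v+e$ as in \eqref{eq.dec}, let $v'\coloneqq v+\zeta\hat v$. Then
\begin{equation}\label{eq.geo}
\im v\her Av=\re (v')\her Je,\qquad\norm{v'}_D\le(1+\sec\psi)\norm{v}_D,\qquad|\im e\her Dv|\le\tan\psi\,\norm{v}_D\norm{e}_D .
\end{equation}
If $L$ is positive semidefinite and $L\one=0$, then also $\norm{e}_L^2\ge\lambda_2(L)\cos^2\phi\,\norm{e}^2$.
\end{lemma}
\begin{IEEEproof}
The matrix $J$ is Hermitian, and $\hat v\her J\hat v=\im\hat v\her A\hat v=0$. Therefore
\[
\re(v+\zeta\hat v)\her J(v-\zeta\hat v)=v\her Jv=\im v\her Av .
\]
The hyperplane $\mc H$ is the $D$-orthogonal complement of $D^{-1}\Lambda\hat v$. The vectors $v$ and $\zeta\hat v$ have the same component along this normal, so $\norm{\zeta\hat v}_D\cos\psi\le\norm{v}_D$. This gives the second claim. For the third, note that $\im e\her Dv=\im e\her D\zeta\hat v$, and that the $D$-orthogonal projection of $\zeta\hat v$ onto $\mc H$ has $D$-norm $\norm{\zeta\hat v}_D\sin\psi$. Finally, $e\perp\Lambda\hat v$ gives $|\one\tra e|\le\sqrt N\sin\phi\,\norm{e}$, and $\norm{e}_L^2\ge\lambda_2(L)(\norm{e}^2-|\one\tra e|^2/N)$.
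\end{IEEEproof}

\emph{Proof of Proposition~\ref{prop.unif}:}
Here $\psi=0$, so we can take $h=0$. Let $\sigma_0\coloneqq\min\{\norm{A},\norm{A-A\her}\}$. From $Av=Ae$ and \eqref{eq.geo} we get $|\im v\her Av|\le\sigma_0\norm{v}\norm{e}$. Hence \eqref{eq.const} holds with $g=\eta\norm{\Gamma}$, $\tau=\norm{\Gamma}/c$, and $\sigma=\sigma_0\sqrt{\eta/c}$. With these values, \eqref{eq.cond} reads $\eta\norm{\Gamma}(1+\sigma_0/c)<1$, which is \eqref{eq.gen}.

In the uniform setting, $\Gamma=\rho L$, $A=L-K$, and $Q=L-\diag(\re K_k+\alpha)$. In particular, $\norm{A-A\her}\le2\max_k|K_k|$. The equation $K\hat v=L\hat v$ gives
\[
\re K_k=\sum_jw_{jk}\Big(1-\frac{v_j^\star}{v_k^\star}\cos\theta_{jk}^\star\Big).
\]
The phases of the $\hat v_k$ lie in an arc of length $\bar\theta$, so $|\one\tra\hat v|\ge Nv_{\min}^\star\cos(\bar\theta/2)$. Thus $\cos^2\phi\ge\frac12(1+\cos\bar\theta)\,v_{\min}^{\star2}/v_{\max}^{\star2}$. Lemma~\ref{lem.geo} and \eqref{eq.old1} now give $e\her Qe\ge c\norm{e}^2$ on $\mc H$, and \eqref{eq.new} implies \eqref{eq.gen}.\hfill\IEEEQED

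\medskip
\emph{Proof of Proposition~\ref{prop.het}:}
We have $Q=L-\diag(\re K_k+\alpha_k)$. Since $\hat v\her Q\hat v=-\norm{\hat v}_\Lambda^2<0$, it follows that $\bar a>0$. By Lemma~\ref{lem.geo},
\begin{equation}\label{eq.coerc}
e\her Qe\ge\vartheta\norm{e}_L^2\ge\vartheta\lambda\norm{e}^2\qquad\text{for all }e\in\mc H .
\end{equation}
For every $x\in\C^N$ we have $\norm{x}_\Gamma^2\le\bar\rho\norm{x}_L^2$ and $\norm{x}_L^2\le\Omega\norm{x}_D^2$. So we can take $g=\bar\rho\,\Omega$ and $\tau=\bar\rho/\vartheta$. Choosing for $x$ a coordinate vector shows that $\eta_k\le\Omega/L_{kk}$.

Next, $J=S-\diag(\im\hat K_k)$. The Cauchy--Schwarz inequality, applied over the lines and over the nodes, gives together with \eqref{eq.coerc}
\[
|(v')\her Je|\le\tan\bar\delta\,\norm{v'}_L\norm{e}_L+\max_k\big(\sqrt{\eta_k}\,|\im\hat K_k|\big)\norm{v'}_D\norm{e}\le\chi\sqrt{\Omega/\vartheta}\,\norm{v'}_D\norm{e}_Q .
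\]
By \eqref{eq.geo} and \eqref{eq.coerc}, we can therefore take
\[
\sigma=(1+\sec\psi)\chi\sqrt{\Omega/\vartheta},\qquad h=\frac{\tan\psi}{\sqrt{\vartheta\lambda\min_k\eta_k}} .
\]
With these values, \eqref{eq.cond} is \eqref{eq.het}. If $\eta_k\hat\alpha_k$ is constant, then $D^{-1}\Lambda\hat v$ is parallel to $\hat v$, and \eqref{eq.het} becomes $\bar\rho\,\Omega<\vartheta/(\vartheta+2\chi)$. This follows from \eqref{eq.local}, since $\Omega\le2\max_k\eta_kL_{kk}$ by Gershgorin's theorem.\hfill\IEEEQED

\medskip
\emph{Proof of Proposition~\ref{prop.exist}:}
Let $\tilde K\coloneqq K-\bar KI$, and let $\langle\cdot\rangle$ denote the mean of the entries of a vector. Take $w\in\one^\perp$ with $\norm{w}\le\epsilon$. Put $x\coloneqq\one+w$ and $m_k\coloneqq|x_k|^2x_k$. Since $\langle w\rangle=0$,
\[
\langle m\rangle=1+\frac1N\sum_k\big(2|w_k|^2+w_k^2+|w_k|^2w_k\big).
\]
As $|w_k|\le1$, we get $\re\langle m\rangle\ge1$ and $|\im\langle m\rangle|\le2\epsilon^2/N$. Moreover, $|\langle\tilde Kw\rangle|\le\epsilon\Delta/N<a_0$. Hence the equation
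\begin{equation}\label{eq.mean}
a\langle m\rangle+\jj\nu=a_0+\langle\tilde Kw\rangle
\end{equation}
determines real numbers $a$ and $\nu$ that depend continuously on $w$. They satisfy $0<a<2a_0$ and $|\nu|\le\epsilon(\Delta+4\epsilon a_0)/N$. Evaluate $L$ and $S$ at $\hat\omega\coloneqq\omega_0+\eta(\im\bar K+\nu)\in\mc I$, and define
\[
\Psi(w)\coloneqq(L+\jj S)w-\tilde Kx-(a_0-\jj\nu)x+am .
\]
The map $\Psi$ is continuous, and it takes values in $\one^\perp$ by \eqref{eq.mean}. Monotonicity of $z\mapsto|z|^2z$ gives $\re w\her m=\re w\her(m-\one)\ge0$. For $\norm{w}=\epsilon$ we thus obtain
\[
\re w\her\Psi(w)\ge(\lambda_2(L)-\bar a)\epsilon^2-\Delta\epsilon\ge0 .
\]
By Brouwer's theorem, a continuous vector field on a ball that nowhere points inward on the boundary has a zero \cite[Sec.~9.1]{E10}. At a zero of $\Psi$, let $\hat v\coloneqq v^\star\sqrt{a/\alpha}\,x$. Then $\hat\alpha_k=a|x_k|^2$ and $\hat K_k=K_k-\bar K+a_0-\jj\nu-a|x_k|^2$. Hence $Ax=\Psi(w)=0$, and $(\hat v,\hat\omega)$ is a synchronous steady state.

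The vector $\Lambda\hat v$ is parallel to $m$, so $\sin\phi\le\norm{m-\one}/\sqrt N$ and $\sin\psi\le\norm{m-x}/\norm{x}$. Both $|m_k-1|$ and $|m_k-x_k|$ are at most
\[
(1+|w_k|)^3-1\le\frac{(1+\epsilon)^3-1}{\epsilon}\,|w_k| .
\]
Since $\norm{x}\ge\sqrt N$, this proves \eqref{eq.angles}.\hfill\IEEEQED

\medskip
\emph{Proof of Proposition~\ref{prop.sharp}:}
Part (i) is Proposition~\ref{prop.unif} with $K=0$ and $0<c<\lambda_2-\alpha$. For the other parts, let $a\coloneqq\omega_0\rho$, $n\coloneqq1+a^2=1/\cos^2\kappa$, and $\beta\coloneqq\alpha/\lambda_N\in(0,1)$.

\emph{Instability.} Linearize at $v=v^\star\one$, and let $u$ be a real eigenvector of $L$ for $\lambda_N$. The perturbations $\delta v=\xi_1u$ and $\delta i_l=\xi_2b_l\tra u/z_l$, with $\xi_1,\xi_2\in\C$, form an invariant subspace on which
\[
\rho\dot\xi_1=-2\beta g\re\xi_1-g\xi_2,\qquad\rho\dot\xi_2=(1+\jj a)(\xi_1-\xi_2).
\]
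In the time $t/\rho$, this real system of order four has characteristic polynomial
\[
s(s+2\beta g)(s^2+2s+n)+2g(s+\beta g)(s+n)+ng^2=s^4+c_1s^3+c_2s^2+c_3s+c_4,
\]
where $c_1=2+2\beta g$, $c_2=n+2g+4\beta g$, $c_3=2g(n+\beta n+\beta g)$, and $c_4=ng^2(1+2\beta)$. If no root has positive real part, the Hurwitz criterion and continuity give $\Theta\coloneqq\frac14(c_3^2+c_1^2c_4-c_1c_2c_3)\le0$. Expanding,
\begin{align*}
\Theta={}&ng(1+\beta)\big[n(g-1)-g(1+4\beta)\big]\\
&+\beta g^3\big[2n(1-\beta^2)+n(g-1)\beta(1+2\beta)-g\beta(1+4\beta)-2-4\beta\big].
\end{align*}
The hypothesis of (ii) is $n(g-1)\ge5g$, and it implies $g>1$. The first bracket is then at least $4g(1-\beta)>0$. The second is at least
\[
2(1-\beta^2)+g\beta(4+6\beta)-2-4\beta\ge4\beta^2 .
\]
Hence $\Theta>0$, which proves (ii). As $\beta\to0$, $\Theta$ tends to $n^2g(g\sin^2\kappa-1)$. This proves the instability claim in (iii).

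\emph{Stability in (iii).} Let $g_\ast\coloneqq1/\sin^2\kappa=1+1/a^2$, suppose that $g<g_\ast$, and choose $\mu=2g_\ast/\rho$. With $x\coloneqq\omega\rho$, equation \eqref{eq.G} gives
\[
A+\jj\omega G(\omega)=\frac{1+\jj a}{1+\jj(a+x)}\,L .
\]
So \eqref{eq.fdi} decouples in an orthonormal eigenbasis of $L$. On the span of $\one$, its left-hand side is $\omega^2\norm{v}^2/\eta$, as required. On a unit eigenvector for $\lambda_k$ with $k\ge2$, its left-hand side multiplied by $\eta\rho^2$ is $\Pi(x,\eta\rho\lambda_k)-2g_\ast\eta\rho\alpha$, where
\[
\Pi(x,\gamma)\coloneqq x^2+\gamma\,\frac{2g_\ast(1+a^2+ax)-x^2}{1+(a+x)^2}.
\]
Multiplying out verifies that
\[
\Pi(x,g_\ast)=\frac{(x+g_\ast a)^2\big((x-1/a)^2+2+1/a^2\big)}{1+(a+x)^2}\ge0 .
\]
For $0<\gamma<g_\ast$ we have $\Pi(x,\gamma)=(1-\gamma/g_\ast)x^2+(\gamma/g_\ast)\Pi(x,g_\ast)$, and $\Pi(0,g_\ast)>0$. Hence $\Pi(x,\gamma)$ is at least a positive multiple of $1+x^2$. Applying this to the finitely many values $\gamma=\eta\rho\lambda_k$ gives \eqref{eq.fdi} for all small $\alpha$, and Theorem~\ref{thm.freq} applies.\hfill\IEEEQED

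\medskip
\emph{Proof of Proposition~\ref{prop.ind}:}
The limit of $g$ follows from \eqref{eq.Gamma.lines} and $|z_l|\to\omega_0\ell_l$. By consistency, $\hat v$, $K$, and $A$ stay bounded as $\epsilon\to0$. In \eqref{eq.cl} we have $D^{-1}=\epsilon\diag(\eta_k^0)$, $E=\diag(1/\ell_l)B\tra$, and $\hat F=-\jj\omega_0I-\epsilon\diag(r_l^0/\ell_l)$. Use $v$, $y$, and their complex conjugates as coordinates, in the order $(v,\bar v,y,\bar y)$. The Jacobian $\mc J_\epsilon$ at a point of $\mc T$ is then $\diag(0,0,-\jj\omega_0I,\jj\omega_0I)+O(\epsilon)$. Its $(y,y)$ block is
\[
\hat F-\rot\hat F^{-1}ED^{-1}B=-\jj\omega_0I+\epsilon C+o(\epsilon),\qquad C\coloneqq\diag(1/\ell_l)\big(\omega_0^{-1}B\tra\diag(\eta_k^0)B-\diag(r_l^0)\big).
\]
Divide the $y$-rows of $(-\jj\omega_0+\epsilon z)I-\mc J_\epsilon$ by $\epsilon$. The determinant of the resulting matrix converges, locally uniformly in $z\in\C$, to a nonzero constant times $\det(zI-C)$. If $g_0>1$, the symmetric second factor of $C$ has a positive eigenvalue. By Sylvester's law of inertia, $C$ then has an eigenvalue $z_0>0$. By Rouch\'e's theorem, $\mc J_\epsilon$ has an eigenvalue $-\jj\omega_0+\epsilon z_0+o(\epsilon)$, whose real part is positive for small $\epsilon$.\hfill\IEEEQED

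\end{document}
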